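# A sliding-window proof of Pham's theorem on rotor-router orbits

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pham proved that all rotor-router orbits on a strongly connected digraph have the same size, and expressed their size and number through spanning trees. We give a short, self-contained proof. Its main step considers a longest stretch of the walk in which no vertex exceeds a quota, and slides this stretch along the orbit. The proof uses no linear algebra and no sandpile theory, and spanning trees are needed only for the final count.

## 1. The theorem

Let $G=(V,E)$ be a finite strongly connected digraph with at least one edge. Loops and parallel edges are allowed. Write $d(v)\ge 1$ for the outdegree of $v$, and fix a cyclic order on the edges leaving each vertex.

A *state* $(w,\rho)$ consists of a vertex $w$, the position of the *chip*, and an edge $\rho(v)$ leaving each vertex $v$, the *rotor* at $v$. One *step* turns the rotor at $w$ to the next edge in the cyclic order and then moves the chip along that edge. A state is *recurrent* if it returns after a positive number of steps. The states reached from a recurrent state form its *orbit*. The orbits partition the recurrent states, and at least one orbit exists because there are finitely many states.

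An *oriented spanning tree rooted at $w$* is a choice of one edge leaving each vertex other than $w$, such that following these edges from any vertex leads to $w$. Let $T(w)$ be the number of such trees, and let $M=\gcd\{T(v):v\in V\}$.

**Theorem (Pham [8, Theorem 1]).** *Every orbit has size*
$$\frac1M\sum_{v\in V}d(v)\,T(v),$$
*and there are exactly $M$ orbits.*

## 2. Earlier proofs and what is new

For Eulerian digraphs every orbit has size $|E|$, by Priezzhev, Dhar, Dhar and Krishnamurthy [9] and Holroyd et al. [6]. Holroyd et al. also proved that the recurrent states of any strongly connected digraph are its *unicycles* [6, Theorem 3.8].

Pham's proof combines this characterization with the action of the sandpile group on spanning trees, the Markov chain tree theorem, and the fact that the Laplacian has a one-dimensional kernel.

The simplest earlier proof I know is Tóthmérész's [10], which is extended to several chips in [11]. It takes as known the unicycle characterization and the one-dimensionality of the kernel (see Björner and Lovász [1]). It then has three stages:

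1. The primitive kernel vector gives each vertex a quota, and the first vertex to exceed its quota must be the starting vertex.
2. An induction along the spanning tree formed by the initial rotors shows that all other vertices have met their quotas by then.
3. Counting unicycles gives the number of orbits.

In related work, Farrell and Levine interpret $M$ algebraically [4] and identify the orbit size with the minimal length of a multi-Eulerian tour [5]. Chan and Levine study recurrence in the wider setting of abelian networks [3].

**What is new** is the proof of Lemma 2 below. This one extremal argument replaces stage 1, stage 2 and the theorem on the Laplacian kernel. It never examines where the rotors point initially. As a result, the equality of all orbit sizes follows directly from the definition of a step, before anything is known about the structure of recurrent states.

| Ingredient | Pham [8] | Tóthmérész [10] | Here |
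|---|---|---|---|
| Sandpile group action | used | not used | not used |
| Markov chain tree theorem | used | not used | not used |
| One-dimensional Laplacian kernel | used | used | not used |
| First vertex over quota, then tree induction | not used | used | not used |
| Unicycles, to find the period | used | used | not used |
| Unicycle characterization, for the count | cited | cited | proved |

The remaining steps are known, and are proved here so that nothing is left to a citation. Lemma 1 and the final count are as in [10], and Lemma 3 is from [6]. The estimate that opens Lemma 2, bounding entries in terms of exits, also appears in [10], where it is applied to initial segments of the walk. The new idea is to read it as invariance under a shift in time and apply it to a longest window.

Two arguments for other models are related in spirit. Chalopin et al. [2] use monotone potentials over time windows for parallel rotor walks. Huang and Tian [7] use quotas, an extremal choice and the kernel theorem for the hunger game.

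## 3. The proof

Call a vector $y$ of positive integers, indexed by $V$, *balanced* if
$$d(v)\,y(v)=\sum_{u\to v}y(u)\qquad\text{for every }v\in V. \tag{1}$$
The sum has one term for each edge entering $v$.

During one trip around an orbit, the rotor at each vertex $v$ makes a whole number $x(v)$ of full turns. Call $x$ the *turn vector* of the orbit. The orbit contains exactly $d(v)x(v)$ states with the chip at $v$.

**Lemma 1.** *The turn vector of an orbit is balanced. In particular, every orbit visits every vertex.*

*Proof.* During the trip, each edge leaving $u$ is used $x(u)$ times, and the chip leaves each vertex as often as it enters it. This gives (1). By (1), if $x(u)>0$ and $u\to v$ is an edge, then $x(v)>0$. Since $x\ne0$ and $G$ is strongly connected, all entries of $x$ are positive. ∎

**Lemma 2 (sliding window).** *If $y$ is balanced and $x$ is the turn vector of an orbit, then $y=kx$ for some positive integer $k$.*

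*Proof.* Let $(w_t)_{t\in\mathbb Z}$ be the periodic sequence of chip positions along the orbit. Give each vertex the quota $q(v)=d(v)y(v)$. Say that a window of consecutive terms *fits* if it contains each vertex $v$ at most $q(v)$ times.

*If $w_a,\dots,w_b$ fits, then so does $w_{a+1},\dots,w_{b+1}$.* Indeed, in the steps from time $a$ to time $b+1$, the chip leaves each vertex $u$ at most $d(u)y(u)$ times. The edges leaving $u$ are used in cyclic order, so each is used at most $y(u)$ times. By (1), the chip enters each vertex $v$ at most $q(v)$ times. The vertices entered are exactly $w_{a+1},\dots,w_{b+1}$.

Let $L$ be the greatest length of a window that fits, so $1\le L\le\sum_v q(v)$. By sliding such a window and using periodicity, we see that *every* window of length $L$ fits.

For any $t$, the window $w_t,\dots,w_{t+L}$ is too long to fit, so some vertex $v$ exceeds its quota there. Deleting either end term leaves a window that fits. Therefore
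$$w_t=v=w_{t+L},\quad\text{and $v$ occurs exactly $q(v)$ times in } w_t,\dots,w_{t+L-1}. \tag{2}$$

Since $w_t=w_{t+L}$ for all $t$, all windows of length $L$ have the same vertex counts. Every vertex equals some $w_t$, so by (2) these counts are the quotas. Thus after $L$ steps the chip is back in place and the rotor at each $v$ has made exactly $y(v)$ full turns. The state has returned, so these steps make a whole number $k$ of trips around the orbit, and $y=kx$. ∎

Call a state $(w,\rho)$ a *unicycle* if following the rotors from any vertex leads to $w$. Equivalently, the rotors contain exactly one directed cycle, and $w$ lies on it. A unicycle with the chip at $w$ consists of an oriented spanning tree rooted at $w$ and an arbitrary rotor at $w$, so there are $d(w)T(w)$ of them.

**Lemma 3.** *The recurrent states are exactly the unicycles.*

*Proof.* Turning the rotor under the chip permutes the unicycles, since that rotor is arbitrary. Moving the chip along its rotor also permutes them, since this advances the chip one place around the unique cycle. A step is the composition of these two permutations of a finite set, so every unicycle is recurrent.

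Conversely, let $(w,\rho)$ be recurrent, and make one trip around its orbit, ending at $(w,\rho)$. Every vertex is visited. For $v\neq w$, the rotor $\rho(v)$ is the edge by which the chip last left $v$, so its head was last visited later than $v$ was. Following the rotors therefore strictly increases the time of last visit until $w$ is reached. Hence it leads to $w$ from every vertex. ∎

**Proof of the Theorem.** Take the turn vector of one orbit and divide it by the gcd of its entries. By Lemma 1, the result $y$ is balanced, and its entries have gcd $1$. For any orbit, Lemma 2 gives $y=kx$, which forces $k=1$. So every orbit has turn vector $y$.

Let $N$ be the number of orbits. Counting the recurrent states with the chip at $v$, first orbit by orbit and then by Lemma 3, gives
$$N\,d(v)\,y(v)=d(v)\,T(v).$$
Thus $T=Ny$, and taking gcds gives $M=N$. Every orbit has size
$$\sum_{v}d(v)\,y(v)=\frac1M\sum_v d(v)\,T(v). \qquad ∎$$

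## 4. Remarks

**An example.** Take the edges $1\to2$, $2\to1$, $2\to3$, $3\to1$. The vector $y=(2,1,1)$ is balanced and gives the quotas $q=(2,2,1)$. The recurrent walk repeats the word $12312$, and every window of length $5$ fits. The windows of length $6$ are
$$123121,\quad 231212,\quad 312123,\quad 121231,\quad 212312.$$
Each begins and ends with the vertex that exceeds its quota, as (2) requires.

**Pham's linear-algebra inputs follow from the proof.** Since $T=My$, the vector $T$ satisfies (1). This is the Markov chain tree theorem for simple random walk on $G$.

Next, let $z$ be any integer solution of (1). For a large integer $c$, the vector $z+cy$ is positive and hence balanced. By Lemma 2 it is an integer multiple of $y$, and therefore so is $z$. Thus $T/M$ generates the integer kernel of the Laplacian.

**Visit frequencies.** The proof shows that each orbit visits $v$ exactly $d(v)T(v)/M$ times and uses each edge leaving $v$ exactly $T(v)/M$ times. Equation (1) says that these visit counts, once normalized, are stationary for simple random walk on $G$. This recovers Pham's statement on the frequencies of a rotor walk.
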